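# Pure strategies in partial-observation stochastic games: undecidability, and decidability beyond hierarchical instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can one decide whether a player has a pure strategy that reaches a target almost surely, or with positive probability, in a finite stochastic game where both sides have partial observation? This was left open by Chatterjee and Doyen and by Carayol, Löding and Serre. We prove that both problems are undecidable, even if the player sees every state. Both become decidable if he sees the adversary's actions. More generally, they are decidable for hierarchical teams in which each member either sees the adversary's actions or has signals known to her. For a single player who sees states and actions, positive winning is Ackermann-complete and almost-sure winning is EXPTIME-complete.

## 1. The problem and the results

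### 1.1 Games

A game has a finite state set $Q$, an initial state $q_0$ and a set $T$ of absorbing target states. A team of players $1,\dots,n$, with finite action sets $A_i$, faces an adversary with a finite action set $B$.

In each round everyone acts simultaneously. The next state $q$ is drawn from a distribution determined by the current state and the actions. If the adversary played $b$, she receives the signal $o_0(q)\in O_0$, and player $i$ receives $o_i(b,q)\in O_i$.

A (pure) team strategy $\sigma$ consists of maps $\sigma_i:O_i^*\to A_i$. It wins *positively* if $T$ is reached with positive probability against every $\tau:O_0^*\to B$. It wins *almost surely* if this probability is always 1. Letting the adversary randomise changes nothing, since a randomised strategy is a mixture of pure ones. For $n=1$ this is equivalent to the model of [4, 5], because $b$ can be stored in the state.

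The adversary is *blind* if $o_0$ is constant. The team is a *chain* if $o_i$ is a function of $o_{i+1}$ for $1\le i<n$. Player $i$ is:

- *exposed* if $o_i(b,q)$ is a function of $(b,o_0(q))$;
- *monitoring* if $b$ is a function of $o_i(b,q)$;
- *perfect* if $o_i(b,q)=(b,q)$.

### 1.2 Best previous results

For $n=1$, both problems are decidable if the player may randomise and sees his own actions (Bertrand, Genest and Gimbert [3]). For pure strategies, the following was known.

- Chatterjee and Doyen [5] proved EXPTIME-completeness against a perfectly informed adversary. For a perfect player they gave a counting argument for decidability, with non-elementary bounds. In the general case they showed that finite memory suffices, without a bound or an algorithm.
- If the adversary is more informed than the player, both problems are 2EXPTIME-complete [4, 6]. Carayol, Löding and Serre [4, §1] explicitly leave the general case open.
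- Gripon and Serre [10] claimed a 2EXPTIME algorithm for almost-sure winning with *action-invisible* randomised strategies, where the player does not see the outcome of his draws. The proof was refuted in [5], where that problem was shown equivalent to the pure one.

For teams, positive winning is expressed by the Strategy Logic sentence $\exists\sigma_1\cdots\exists\sigma_n\,\forall\tau\;\mathsf{EF}\,T$. The theorems of Berthon et al. [2] and Maubert and Murano [11] decide it on *hierarchical instances*, where inner quantifiers observe at least as much as outer ones. This requires a chain in which every player is exposed.

### 1.3 New results

**Theorem 1.** Positive and almost-sure winning are undecidable, already for $n=1$ and $o_1(b,q)=q$. For positive winning, the adversary can be blind. Almost-sure winning with action-invisible randomised strategies is also undecidable in two-player partial-observation games.

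**Theorem 2.** Positive and almost-sure winning are decidable for every chain in which each player is exposed or monitoring. Finite memory suffices.

Neither hypothesis can be dropped. Without the chain condition the problem is undecidable by [14], and without the other condition it is undecidable by Theorem 1.

**Theorem 3.** Let $n=1$ and let the player be monitoring.

1. Positive winning is Ackermann-complete in the sense of [15]. Hardness holds for a perfect player against a blind adversary, and even then there is no primitive recursive bound on memory.
2. Almost-sure winning is in 2EXPTIME. For a perfect player it is EXPTIME-complete, and doubly exponential memory suffices.

Theorem 3 corrects part of [5], which states that for a perfect player a tower of exponentials of memory is necessary and sufficient in both winning modes. The lower bound for positive winning stands, and we strengthen it. A tower upper bound for positive winning and a non-elementary lower bound for almost-sure winning are both ruled out. Our proofs do not rely on results of [5].

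### 1.4 Method

Theorem 2 starts from the method of Maubert and Murano [11]. They treat strategies as quantified labellings of trees, and summarise nested knowledge by van der Meyden's $k$-trees [12]. They also point out that knowing a strategy changes what an agent knows, and that once agents remember their own actions, a hierarchy must include the observation of actions. These two points have parallels in Theorem 1.

For Theorem 2 the quantifiers come in the wrong order for [11]. We overcome this by giving knowledge trees multiplicities. There are then infinitely many trees, but they are well-quasi-ordered, and second-order quantification makes a backward algorithm in the style of [1] effective.

Counting histories goes back to [5], letting the team select the adversary's signal to [6], and iterating positive wins to obtain almost-sure wins to [3, 4, 5].

## 2. Proof of Theorem 1

A coin splits the play into two branches. Since the adversary knows the pure strategy, she can be required to predict the player's action on both. The branches then behave like the two non-communicating players of Peterson and Reif [14].

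### 2.1 The construction

A tiling instance consists of a finite set $\Theta$, relations $R_h,R_v\subseteq\Theta^2$ and tiles $\theta_0,\theta_1$. A *solution* is a map $f:\{0,\dots,N\}^2\to\Theta$, for some $N\ge 0$, such that:

- $f(0,0)=\theta_0$ and $f(N,N)=\theta_1$;
- horizontal neighbours satisfy $R_h$, and vertical neighbours satisfy $R_v$.

Solvability is undecidable by the standard encoding of Turing machines [8]. In that encoding $\theta_0$ forces the initial row, each row forces the next, and $\theta_1$ fills the rows above a halting configuration.

A *walk* is a word $w$ over $\{0,1\}^2$, and $\mathrm{pos}(w)$ is the sum of its letters. Its *summary* is $s(w)=(r,U)$, where $r=\mathrm{pos}(w)\bmod 4\in\mathbb Z_4^2$ and $U$ is the set of letters in $w$. Write $s\cdot u$ for the summary $s$ updated by a letter $u$. Two summaries are *close* if their residues differ by an element of $\{-1,0,1\}^2$.

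The player's actions are $\Theta\cup\{\mathsf{wait}\}$. Take summaries $s_i=(r_i,U_i)$ and actions $a_i$. The tuple $(s_1,a_1,s_2,a_2)$ is a *fault* if exactly one $a_i$ is $\mathsf{wait}$, or if both are tiles and one of the following holds:

- $r_2=r_1$ and $a_1\ne a_2$;
- $r_2=r_1+(1,0)$ and $(a_1,a_2)\notin R_h$;
- $r_2=r_1+(0,1)$ and $(a_1,a_2)\notin R_v$;
- $U_1\subseteq\{(0,0)\}$ and $a_1\neq\theta_0$;
- $U_1\subseteq\{(1,1)\}$ and $a_1\ne\theta_1$.

The adversary's actions are:

- $\mathsf{go}(s_1,u_1,s_2,u_2)$, whenever $s_1\cdot u_1$ and $s_2\cdot u_2$ are close;
- $\mathsf{accuse}(s_1,a_1,s_2,a_2)$, for every fault.

The states are $\mathsf{init}$, $\mathsf{end}_1$, $\mathsf{end}_2$, the target $\top$, and the pairs $(i,s)$ with $i\in\{1,2\}$ and $s$ a summary. The transitions are as follows.

- From $\mathsf{init}$, a fair coin chooses a branch $i$, and the next state is $(i,s(\varepsilon))$.
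- Suppose the player plays $a$ at $(i,s)$. A $\mathsf{go}$ action leads to $(i,s\cdot u_i)$ if $s=s_i$ and $a=\mathsf{wait}$. An $\mathsf{accuse}$ action leads to $\mathsf{end}_i$ if $s=s_i$ and $a=a_i$. In all other cases the next state is $\top$.
- From $\mathsf{end}_i$ the game returns to $\mathsf{init}$.

The player sees the state. The adversary receives signal $i$ at $\mathsf{end}_i$ and a blank elsewhere. Each visit to $\mathsf{init}$ starts an *epoch*.

### 2.2 If a solution exists, the player wins almost surely

Let $f$ be a solution on $\{0,\dots,N\}^2$. After each coin toss the player waits $N$ times. He reads a walk $w$ of length $N$ from the successive residues and plays $f(\mathrm{pos}(w))$.

Fix $\tau$ and a history ending in $\mathsf{init}$. Suppose that neither branch reaches $\top$ in this epoch. Until she accuses, the adversary sees only blanks, so she plays the same actions on both branches.

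After $j$ $\mathsf{go}$ actions, branch $i$ is at $(i,s(w_i))$, where $|w_i|=j$ and
$$\mathrm{pos}(w_2)-\mathrm{pos}(w_1)\in\{-1,0,1\}^2.$$
Indeed, each coordinate of this difference changes by at most 1 per round, and closeness excludes the values $\pm2$.

A $\mathsf{go}$ action at $j=N$ leads to $\top$. So she accuses at some $j\le N$, and the actual summaries and actions form a fault. If $j<N$, both actions are $\mathsf{wait}$, which is not a fault. If $j=N$, the residues determine the true difference of positions, so a fault would contradict that $f$ is a solution.

Hence each epoch has bounded length and reaches $\top$ with conditional probability at least $1/2$. The player wins almost surely.

### 2.3 If no solution exists, every strategy can be held to probability 0

Fix $\sigma$ and a history ending in $\mathsf{init}$. Let $g_i(w)$ be the action prescribed in this epoch on branch $i$ after the walk $w$. We find one sequence of adversary actions that avoids $\top$ on both branches.

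For a cell $z=(x,y)\in\{0,\dots,N\}^2$, the *canonical walk* $w_z$ of length $N$ is at $(\min(j,x),\min(j,y))$ after $j$ steps. Prefixes of canonical walks are canonical.

If $g_1$ and $g_2$ wait on all canonical walks, the adversary plays $\mathsf{go}$ forever, with steps $(0,0)$ and the correct summaries. Otherwise, let $N$ be the least length of a canonical walk on which some $g_i$ plays a tile.

Take equal or adjacent cells $z,z'$ of $\{0,\dots,N\}^2$. Equal-length prefixes of $w_z$ and $w_{z'}$ have close summaries. By minimality of $N$, she can therefore steer branch 1 along $w_z$ and branch 2 along $w_{z'}$. We claim that for some such pair,
$$(s(w_z),\,g_1(w_z),\,s(w_{z'}),\,g_2(w_{z'}))$$
is a fault.

Suppose not. Since the grid is connected and some $g_i(w_z)$ is a tile, all of them are tiles. The pairs with $z=z'$ give $g_1(w_z)=g_2(w_z)$. The remaining conditions then say that $z\mapsto g_1(w_z)$ is a solution, a contradiction.

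She steers to this fault and accuses. Both branches reach their end states, where she learns the coin. As the coin is the only random move, she again knows the whole history and can repeat the construction. Thus $\top$ is never reached.

This proves both problems undecidable. If the end states are made absorbing, the one-epoch arguments prove positive winning undecidable against a blind adversary.

### 2.4 Action-invisible strategies

A reduction from the pure problem is given in [5]. For completeness, here is a direct one.

Split each round into two halves. In the first, the player's action is stored in a state component that nobody observes. In the second he must repeat it, and the original transition is then taken. A mismatch outside $T$ leads to a losing sink.

Given his signals, his two draws are independent. So after every possible history that has not reached $T$, an almost-surely winning strategy plays a single action with probability 1 in both halves. It therefore yields a pure almost-surely winning strategy in the original game. The converse is immediate. ∎

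## 3. Proof of Theorem 2

In a chain, the exposed players form an initial segment. Fix $m$ such that players $1,\dots,m$ are exposed and players $m+1,\dots,n$ are monitoring.

### 3.1 Frames

A *frame* is a finite nonempty set $X$ of points labelled by states, with equivalence relations ${\sim_1}\supseteq\dots\supseteq{\sim_n}$. Let $\sim_0$ be the universal relation and $\sim_{n+1}$ be equality. A *homomorphism* is a map preserving the labels and $\sim_1,\dots,\sim_n$.

A play may start at any point. Player $i$ is told its $\sim_i$-class, so a strategy on $X$ consists of maps $\sigma_i:(X/{\sim_i})\times O_i^*\to A_i$. The original game is the one-point frame $\{q_0\}$. A frame is *almost-surely winning* if a single strategy wins almost surely from all its points.

A *$\sigma$-path* from $x$ is a word $b_1q_1\cdots b_tq_t$ in which each step has positive probability when the team follows $\sigma$ from $x$. The frame $X^\sigma_t$ consists of the pairs $(x,\pi)$, where $\pi$ is a $\sigma$-path of length $t$ from $x$. Each pair is labelled by its last state. Two pairs are $\sim_i$-equivalent if their starting points are and their paths give player $i$ the same signals.

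The frame $X_1^\sigma$ depends only on the first-round choices $\alpha$, and we denote it $X\alpha$. A strategy on $X$ amounts to a choice of $\alpha$ and a *residual* strategy on $X\alpha$.

Say that $\sigma$ *hits* $C\subseteq X$ *in $t$ steps* if, for every $\tau$, some $\sigma$-path of length $t$ from some point of $C$ follows $\tau$ and ends in $T$. Since targets are absorbing, this persists as $t$ grows. The empty set is never hit. For $b\in B$ and $d\in O_0$, put
$$C_{b,d}=\{(x,bq)\in X\alpha : x\in C,\ o_0(q)=d\}.$$
Let $p$ be the least positive transition probability.

**Lemma 4.**

(a) $\sigma$ wins positively from $x$ iff it hits $\{x\}$ in $t$ steps for some $t$. In that case $T$ is reached within $t$ steps with probability at least $p^t$.

(b) $\sigma$ hits $C$ in $t+1$ steps iff for every $b$ there is a $d$ such that its residual hits $C_{b,d}$ in $t$ steps.

(c) Let $f:Y\to X$ be a homomorphism, and let $\sigma^f$ play from $y$ as $\sigma$ does from $f(y)$. Then $\sigma^f$ hits $C$ in $t$ steps iff $\sigma$ hits $f(C)$ in $t$ steps, and $Y_t^{\sigma^f}$ maps homomorphically to $X_t^\sigma$. If $X$ is almost-surely winning, so is $Y$.

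(d) If $\sigma$ wins almost surely from every point of $X$, then every $X_t^\sigma$ is almost-surely winning.

*Proof.* (a) The strategies $\tau$ form a compact product space. Those allowing a path to $T$ of length $t$ form an open set, which grows with $t$. If these sets cover the space, one of them does. The rest is clear.

(b) A strategy $\tau$ consists of a first action $b$ and independently chosen continuations $\tau_d$, one per signal. So the adversary can avoid $T$ from $C$ for $t+1$ steps iff, for some $b$ and every $d$, she can avoid it from $C_{b,d}$ for $t$ steps.

(c) The paths from $y$ and from $f(y)$ coincide, with the same probabilities. The required homomorphism is $(y,\pi)\mapsto(f(y),\pi)$.

(d) Given $(x,\pi)$ and $\tau'$, let the adversary play the actions of $\pi$ and then switch to $\tau'$. From $x$, the path $\pi$ has positive probability. So the conditional probability of reaching $T$ given $\pi$ is 1. ∎

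### 3.2 Situations

A *situation* is a frame with a possibly empty family of nonempty subsets, called *obligations*, such that:

- **(S1)** each obligation lies in one $\sim_m$-class;
- **(S2)** no $\sim_{m+1}$-class meets two obligations.

To form a *successor*, choose $\alpha$ and, for each obligation $C$ and each $b$, a signal $d$ with $C_{b,d}\neq\emptyset$. The new frame is $X\alpha$, and the chosen sets are its obligations.

Successors always exist, and they are situations. Condition (S1) is preserved because $b$ and $d$ determine the signal of every exposed player. For (S2), sets arising from different obligations are separated by their starting points. Sets arising from different actions $b$ are separated because player $m+1$ is monitoring, or trivially if $m=n$.

For a class $\mathcal W$ of frames, let $E_t(\mathcal W)$ consist of the situations in which some $\sigma$ hits all obligations in $t$ steps and has $X_t^\sigma\in\mathcal W$. Put $\mathrm{Win}(\mathcal W)=\bigcup_tE_t(\mathcal W)$. By Lemma 4(b),
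$$E_{t+1}(\mathcal W)=\mathrm{Pre}(E_t(\mathcal W)),\tag{1}$$
where $\mathrm{Pre}(E)$ is the class of situations having a successor in $E$.

### 3.3 Knowledge trees with multiplicities

Partition a situation into *blocks*. For each obligation, the union of the $\sim_{m+1}$-classes meeting it is a block. Every remaining $\sim_{m+1}$-class is a block by itself. By (S1) and (S2), the partitions
$$\sim_0,\ \dots,\ \sim_m,\ \text{blocks},\ \sim_{m+1},\ \dots,\ \sim_{n+1}$$
are successively finer. They form the levels of a tree of height $n+2$. Label each leaf by its state, and *mark* it if it lies in an obligation.

Conversely, every finite tree with all leaves at depth $n+2$, labelled in this way, encodes a situation. Its obligations are the nonempty sets of marked leaves of the individual blocks.

The *type* of a leaf is its state and mark. The type of an inner node is the set of types of its children. Types play the role of $k$-trees, and there are finitely many at each level.

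Subtrees of equal type map to each other by *tree maps*, meaning maps that preserve levels, parents, states and marks. To obtain one, recursively send each child to a child of the same type. Deleting duplicate siblings therefore gives a computable finite set $\mathcal K$ of frames such that every frame has homomorphisms to and from some member of $\mathcal K$.

Types forget how many histories are available for hitting an obligation. We keep this information in a quasi-order $\xi\preceq\eta$ on subtrees rooted at the same level.

- For leaves, $\xi\preceq\eta$ means that their types are equal.
- For inner nodes at or below the block level, it means that their types are equal and there is an injection $\iota$ from the children of $\xi$ to those of $\eta$ with $\zeta\preceq\iota(\zeta)$ for every child $\zeta$.
- Above the block level, it means that every child of $\eta$ is $\succeq$ some child of $\xi$.

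For $W\subseteq\mathcal K$, let ${\downarrow}W$ be the class of frames having a homomorphism to a member of $W$.

**Lemma 5.** The relation $\preceq$ is a well-quasi-order, and each $E_t({\downarrow}W)$ is upward closed.

*Proof.* We use these standard facts about better-quasi-orders (bqos) [13]:

- finite quasi-orders are bqos, and bqos are well-quasi-orders;
- a product of two bqos is a bqo;
- finite sequences over a bqo, under subsequence embedding, form a bqo;
- downward-closed subsets of a bqo, under inclusion, form a bqo;
- a quasi-order is a bqo if it has a map $h$ into a bqo such that $h(x)\le h(y)$ implies $x\le y$.

Induct upwards from the leaves. At or below the block level, map a tree to its type together with a list of its children. Above the block level, map it to the complement of the upward closure of its set of children. In both cases the last fact applies.

Now let $\xi\preceq\eta$. We construct a tree map from $\eta$ to $\xi$ that sends the leaves of each block *onto* the leaves of its image.

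At or below the block level, map $\iota(\zeta)$ onto $\zeta$ by induction, and map every other child to a child of the same type. Above the block level, map each child of $\eta$, by induction, to a child of $\xi$ that is $\preceq$ it.

On leaves this is a homomorphism sending every obligation onto an obligation. By Lemma 4(c), $\xi\in E_t({\downarrow}W)$ implies $\eta\in E_t({\downarrow}W)$. ∎

**Lemma 6.** Given $W\subseteq\mathcal K$, one can compute a monadic second-order (MSO) sentence defining the trees in $\mathrm{Win}({\downarrow}W)$.

*Proof.* First fix $t$. The first $t$ moves of a strategy amount to labelling each $\sim_i$-node by a function $O_i^{<t}\to A_i$. There are finitely many such labels, so MSO can quantify over these labellings.

The $\sigma$-paths of length $t$ from a leaf are determined by its state and the labels of its ancestors. The adversary has finitely many behaviours of length $t$. So "every obligation is hit in $t$ steps" is a first-order property of the labelled tree.

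A map from $X_t^\sigma$ to a fixed $K\in W$ can be given by labelling each leaf with a function $(B\times Q)^t\to K$. Being a homomorphism is then a first-order condition on pairs of leaves. Thus $E_t({\downarrow}W)$ is effectively MSO-definable.

Let $U_t=\bigcup_{j\le t}E_j({\downarrow}W)$. By Lemma 5, these sets form an increasing chain of upward-closed sets in a well-quasi-order. So $U_{t+1}=U_t$ for some $t$. We can find such a $t$, because MSO satisfiability over finite trees is decidable [17].

By (1), $U_{j+1}=U_0\cup\mathrm{Pre}(U_j)$ for all $j$. The chain is therefore constant from $t$ onwards, and $U_t=\mathrm{Win}({\downarrow}W)$. ∎

The class ${\downarrow}\mathcal K$ contains all frames. By Lemma 4(a), the team wins positively iff the frame $\{q_0\}$ with obligation $\{q_0\}$ lies in $\mathrm{Win}({\downarrow}\mathcal K)$. This is decidable by Lemma 6. Only finitely many rounds matter, so finite memory suffices.

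### 3.4 Almost-sure winning

Call a class $\mathcal W$ of frames *self-supporting* if every situation whose frame is in $\mathcal W$ belongs to $\mathrm{Win}(\mathcal W)$.

**Lemma 7.** The almost-surely winning frames form a self-supporting class. Conversely, every frame in a self-supporting class is almost-surely winning with finite memory.

*Proof.* The first statement follows from Lemma 4(a) and (d).

Let $\mathcal W$ be self-supporting and let $X=\{x_1,\dots,x_r\}\in\mathcal W$. By induction on $j$, we find $\sigma$ and $t$ such that $X_t^\sigma\in\mathcal W$ and $\sigma$ hits each of $\{x_1\},\dots,\{x_j\}$ in $t$ steps. For $j=0$, take $t=0$.

Given $\sigma$ and $t$ for $j-1$, start from $X$ with the single obligation $\{x_j\}$. Take $t$ successive successors, following $\sigma$ and choosing admissible signals arbitrarily. The result is a situation with frame $X_t^\sigma$, so it belongs to some $E_{t'}(\mathcal W)$. Follow $\sigma$ for $t$ rounds and then a strategy witnessing this membership. By repeated use of Lemma 4(b), this hits $\{x_j\}$ in $t+t'$ steps. It still hits the earlier singletons and ends in $\mathcal W$, which completes the induction.

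There are finitely many frames up to homomorphic equivalence. Choose a representative in $\mathcal W$ from each equivalence class that meets $\mathcal W$. For each representative $X$, fix $\sigma$ and $t$ as above with $j=r$, and fix a homomorphism from $X_t^\sigma$ to a representative.

The team plays in phases. It follows $\sigma$ for $t$ rounds, applies the homomorphism, and starts again. Each player can compute his new class, because homomorphisms preserve $\sim_i$. If $t=0$, all points are already targets. Every frame of $\mathcal W$ maps to a representative, so this gives a finite-memory strategy on it.

Let $L$ bound the phase lengths. After any history, the next phase reaches $T$ with probability at least $p^L$. So $T$ is reached almost surely. ∎

By Lemma 4(c), the class of almost-surely winning frames has the form ${\downarrow}W$. Hence the team wins almost surely iff there is $W\subseteq\mathcal K$ such that ${\downarrow}W$ contains $\{q_0\}$ and is self-supporting.

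There are finitely many sets $W$. Membership of a tree's frame in ${\downarrow}W$ is MSO-definable, so by Lemma 6 self-support is the validity of a computable MSO sentence over finite trees. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Now $n=1$ and $m=0$. Write $A=A_1$.

### 4.1 The token game

A *belief* is a nonempty set of states. For a perfect player, we use only singleton beliefs. Let $S^{a,b,c}$ be the set of possible successors $q$ of states of $S$ under actions $a,b$ that satisfy $o_1(b,q)=c$.

Let $\mathcal B$ be a family of beliefs. An action $a$ is *safe* at $S$ if every nonempty $S^{a,b,c}$ is in $\mathcal B$. The family is *closed* if each member has a safe action.

For closed $\mathcal B$, a *kind* is a pair $(S,M)$ with $S\in\mathcal B$ and $\emptyset\ne M\subseteq S$. There are at most $k$ kinds, where $k=3^{|Q|}$ in general and $k=|Q|$ for a perfect player.

Positions of the game $\Gamma(\mathcal B)$ are finite multisets of tokens, each having a kind. We view them as vectors in $\mathbb N^k$. A round has three steps.

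1. The player gives each token $(S,M)$ an action $a$ that is safe at $S$.
2. The adversary chooses $b$, and then the player chooses $d\in O_0$.
3. Each token is replaced by its *children* $(S^{a,b,c},\,M^{a,b,c}\cap o_0^{-1}(d))$, one for each $c$ for which the second component is nonempty.

The player's *goal* is a token with $M\cap T\neq\emptyset$. Let $V_t$ be the set of vectors from which he can force the goal within $t$ rounds. Each $V_t$ is upward closed. Call $\mathcal B$ *good* if it is closed and every single token wins $\Gamma(\mathcal B)$.

Let $\mathcal W_{\mathcal B}$ be the class of frames in which the state set of every $\sim_1$-class is in $\mathcal B$. Call a strategy *safe* if all its frames $X_t^\sigma$ lie in $\mathcal W_{\mathcal B}$.

An obligation $C$ in such a frame defines a vector $v(C)$. Each class meeting $C$ contributes one token, consisting of the states of the class and the states of its points in $C$.

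**Lemma 8.**

(a) For closed $\mathcal B$, some safe strategy hits $C$ in $t$ steps iff $v(C)\in V_t$.

(b) The player wins almost surely iff $\{q_0\}$ belongs to a good family.

*Proof.* (a) Safe strategies exist by closedness. This settles the cases where $t=0$ or $C$ contains a target. Otherwise use induction and Lemma 4(b). Since the signal $c$ determines $b$, the vector $v(C_{b,d})$ is exactly the successor vector in $\Gamma(\mathcal B)$. For different $b$, the sets $C_{b,d}$ meet disjoint collections of classes, so their safe strategies can be combined.

(b) Suppose $\mathcal B$ is good. Then every nonzero vector wins. Distinct obligations meet distinct classes, so (a) shows that $\mathcal W_{\mathcal B}$ is self-supporting. Apply Lemma 7.

Conversely, view beliefs as one-class frames, and let $\mathcal B$ consist of the almost-surely winning ones. By Lemma 4(c) and (d), an almost-surely winning strategy on $S\in\mathcal B$ is safe, so $\mathcal B$ is closed. By Lemma 4(a), that strategy hits every nonempty $M\subseteq S$. By part (a), $\mathcal B$ is good. ∎

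### 4.2 Positive winning: upper bound

Let $\mathcal B$ contain all beliefs, so that every strategy is safe.

Every $v\in V_t$ dominates a vector in $V_t$ with at most $|B|^t$ tokens. At the goal, one token suffices. Otherwise, for each $b$, keep the parents of the at most $|B|^{t-1}$ tokens that are needed after $b$.

The chain $(V_t)$ is constant from its first repetition. Suppose $V_0\subsetneq\dots\subsetneq V_L$. By the preceding paragraph and upward closure, we can choose $v_t\in V_{t+1}\setminus V_t$ with at most $|B|^{t+1}$ tokens. For $i<j$ we have $v_i\not\le v_j$, because $v_i\in V_j$ and $v_j\notin V_j$.

By the length-function theorem for Dickson's lemma [9, 15], such a sequence in $\mathbb N^k$ has length at most $H=\mathrm{Ack}(h(k+|B|))$, for a fixed primitive recursive $h$.

By Lemmas 4(a) and 8(a), the player wins positively iff some strategy hits $\{q_0\}$ in $H$ steps. Exhaustive search takes time elementary in $H$ and the size of the game, which gives the Ackermannian upper bound.

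### 4.3 Positive winning: lower bound

A *reset machine* has finitely many control states and counters, with all counters initially zero. Each transition increments a counter, decrements a positive counter, or resets a counter to zero. Reachability of a given control state $p_f$ is Ackermann-hard [16, 15].

The game's states are the control states, one state $\ell_j$ for each counter $j$, and sinks $\top$ and $\bot$. The targets are $\top$ and $p_f$. The player is perfect, and his actions are the machine's transitions and $\mathsf{pay}$. The adversary is blind, and her actions are the transitions and challenges $?_j$.

At a control state other than $p_f$, the player must choose an outgoing transition $e$, or else the game moves to $\bot$. Then:

- If the adversary plays $e$, the game moves to the destination of $e$. When $e$ increments counter $j$, it moves instead to $\ell_j$ with probability $1/2$.
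- If $e$ decrements $j$ and she plays $?_j$, the game moves to $\bot$.
- Otherwise it moves to $\top$.

At $\ell_j$:

- If the player pays, the game moves to $\top$ when she plays $?_j$, and to $\bot$ otherwise.
- If he does not pay, the game stays at $\ell_j$ when she plays a transition that does not reset $j$, and moves to $\bot$ otherwise.

Call the history that stays in control states the *control branch*.

**From a run to a strategy.** Let $e_1\cdots e_N$ be a run that reaches $p_f$ for the first time at its end. Match each decrement with a distinct earlier increment of the same counter, with no reset of that counter in between. On the control branch, play the run. After entering $\ell_j$ at an increment, pay exactly in the round of the matching decrement, if there is one.

If the adversary copies the run, the control branch reaches $p_f$. Otherwise consider her first deviation. It sends the control branch to $\top$, unless it is $?_j$ at a decrement of $j$. In that case the matching branch pays and reaches $\top$.

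**From a strategy to a run.** Let $\sigma$ win positively. Let the adversary copy its choices on the control branch, and play arbitrary transitions if that branch is lost. She never challenges, so $\top$ is never reached. Hence the control branch follows a sequence $e_1\cdots e_N$ leading to $p_f$.

Along this sequence, let $z_j$ count the possible histories currently at $\ell_j$. It increases only at an increment of $j$, and then by at most one. A reset of $j$ makes it zero.

At a decrement of $j$, at least one of these histories must pay. Otherwise the adversary could play $?_j$ in that round and send every branch to $\bot$. So $z_j$ is positive there and decreases by at least one.

By induction, the true value of counter $j$ is always at least $z_j$, and every decrement is legal. Thus $e_1\cdots e_N$ is a run.

This proves hardness. A given finite-memory strategy can be checked in exponential time by the subset construction for the blind adversary. A primitive recursive memory bound would therefore give a primitive recursive algorithm, which is impossible. This proves Theorem 3(1).

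### 4.4 Almost-sure winning

The almost-sure problem is easier because *every* kind must win, so exact counts become unnecessary. For closed $\mathcal B$, consider two finite reachability games on sets of kinds.

- The *collision game* is $\Gamma(\mathcal B)$, except that the player also wins as soon as two tokens have the same kind.
- In the *support game*, the adversary chooses $b$ and the player chooses $d$. The current set is replaced by the kinds of all children of its members under *all* safe actions. The goal is as in $\Gamma(\mathcal B)$.

Each has at most $2^k$ positions that are not already won, so any win can be forced within $2^k$ rounds.

**Lemma 9.** A token that wins $\Gamma(\mathcal B)$ wins both games. If every single token wins both games, then $\mathcal B$ is good.

*Proof.* The first statement is clear for the collision game. In the support game, simulate a winning strategy of $\Gamma(\mathcal B)$ and copy its choices of $d$. The current set then always contains the kinds of the simulated tokens.

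For the second statement, suppose a set $Z$ wins the support game within $j$ rounds. Then any vector with at least $|A|^j$ tokens of each kind in $Z$ lies in $V_j$. This follows by induction, giving each safe action to at least $|A|^{j-1}$ tokens of each kind. Hence $|A|^{2^k}$ tokens of any one kind suffice to win.

Next, take $r$ tokens of one kind and follow a winning strategy of the collision game, treating each group of $r$ identical tokens as one. Within $2^k$ rounds this reaches the goal or produces $2r$ tokens of one kind.

Starting from a single token, repeat this doubling $2^k\lceil\log_2|A|\rceil$ times and then use the support game. The goal is reached within
$$H'=2^k\bigl(1+2^k\lceil\log_2|A|\rceil\bigr)$$
rounds. ∎

**Algorithm.** Start with all beliefs. Delete any belief that has no safe action. When there is none, solve the two games and delete any $S$ for which some token $(S,M)$ loses one of them. Repeat until nothing changes.

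Enlarging a family only adds safe actions. So by the first part of Lemma 9, no member of a good family is ever deleted. By the second part, the final family is good. By Lemma 8(b), it contains $\{q_0\}$ iff the player wins almost surely.

There are at most $k$ deletions. Each iteration takes time polynomial in $2^k|A|^k$ and the size of the game. This gives 2EXPTIME in general and EXPTIME for a perfect player.

A perfect player can restart every $H'$ rounds with a safe strategy that hits his current state in $H'$ steps. He needs to remember only the history of the current phase, so doubly exponential memory suffices.

Finally, let $|A|=1$. The player then fails to win almost surely iff the adversary, playing alone in a partially observable Markov decision process, can avoid $T$ with positive probability. That problem is EXPTIME-complete [7]. This proves Theorem 3(2). ∎

## 5. What remains open

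We do not determine the complexity of Theorem 2 for general teams, or close the gap between EXPTIME and 2EXPTIME for a monitoring player who is not perfect. Our almost-sure undecidability proof reveals the coin to the adversary after each epoch, so it does not cover a completely blind adversary.
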